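\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the sharp bounds for regions of maxout networks\\ and vertices of Minkowski sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Mont\'ufar, Ren and Zhang that determines the maximum number of linear regions of a shallow maxout network, for all input dimensions, widths and ranks, with and without biases.
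Equivalently, the theorem determines the maximum numbers of upper vertices and of vertices of a Minkowski sum of polytopes.
We put real weights on the regions and show that the weights are determined by a list of linear measurements whose length is the claimed bound.
The only result used without proof is the Mayer--Vietoris sequence for simplicial complexes.
In particular, the argument needs neither the Upper Bound Theorem for Minkowski sums nor a reduction to general position.
\end{abstract}

\section{Introduction}

A maxout unit of rank $k$ returns the largest of $k$ affine functions of its input \cite{Goodfellow}.
A layer of such units is a piecewise linear map, and the number of its linear regions is a standard measure of its expressive power \cite{MPCB}.
Units of rank $2$ give hyperplane arrangements, whose regions are well understood \cite{Zaslavsky}.
For higher ranks one has to count the regions of an arrangement of tropical hypersurfaces or, dually, the upper vertices of a Minkowski sum.

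Mont\'ufar, Ren and Zhang \cite[Theorem~3.6]{MRZ} found the exact maximum.
For $m$ units of rank $k\geq2$ on $\RR^n$ it is $\sum_{j=0}^n\binom mj(k-1)^j$ with biases, and $\binom{m-1}{n-1}+\sum_{j=0}^{n-1}\binom mj(k-1)^j$ without biases.
Their proof of the upper bounds first passes to generic parameters.
It then extends a formula of Weibel \cite{Weibel} by means of M\"obius inversion and the cross-cut theorem, and bounds the number of strict lower vertices from below.
To maximize the resulting alternating sum, it uses the equality case of the Upper Bound Theorem for Minkowski sums, which Adiprasito and Sanyal proved with relative Stanley--Reisner theory \cite{AS}.
For fewer summands than dimensions, that theorem also has a geometric proof by Karavelas and Tzanaki \cite{KT}.
Tran and Wang \cite{TW} later obtained further counting formulas and lower bounds for generic arrangements.

The closest earlier work to our approach concerns Helly-type theorems.
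Building on Kalai's exterior algebra method \cite{Kalai} and Wegner's collapsibility theorem \cite{Wegner}, Bulavka, Goodarzi and Tancer \cite[Theorem~10]{BGT} bounded the number of intersecting colorful tuples in families of convex sets; see \cite{McGinnis} for an extension to Leray complexes.
If the linear regions of each unit are taken as one color class, the case $\mathbf k=\mathbf r=\mathbf 1$ of their theorem is exactly the upper bound with biases.
We have not seen this consequence recorded.
Their theorem does not give the sharper bound without biases.

We prove both bounds by one direct argument (Theorem~\ref{thm:main}).
Put a real weight on each region of the layer.
Adding up the weights inside the regions of a sub-layer gives a \emph{marginal}.
The marginals on at most $n$ units are determined by as many numbers as the bound with biases allows (Lemma~\ref{lem:count}).
They in turn determine the weights, because a minimal nonzero marginal is a cycle in a nerve of convex sets, and such nerves have no homology in high degrees (Lemma~\ref{lem:determine}).
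Without biases, the marginals on $n-1$ units suffice, together with one further number for each set of $n$ units that contains the first unit.
This accounts for the term $\binom{m-1}{n-1}$ (Proposition~\ref{prop:upper-central}).

The ingredients have known sources.
Counting by marginals is the idea of Frankl and Pach's proof of the Sauer--Shelah lemma \cite{FP}; Hanneke, Meng, Moran and Shaeiri \cite{HMMS} use its dual, polynomial form over larger alphabets.
For hyperplane arrangements, the fact that marginals determine the weights is dual to a theorem of Varchenko and Gelfand \cite{VG}.
The statements on the homology of nerves are classical \cite{Helly,Wegner}, and we include their short proofs.
The extremal networks are those of \cite{MRZ}.
Our contribution is the resulting proof, and in particular its treatment of the case without biases.

\smallskip

Section~\ref{sec:definitions} describes linear regions as activation patterns.
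Section~\ref{sec:main} gives the lower bounds and states the theorem.
The upper bounds are proved in Sections~\ref{sec:Helly} and~\ref{sec:marginals}, which depend only on Section~\ref{sec:definitions}.
Section~\ref{sec:discussion} comments on the scope of the method.

\section{Definitions and first observations}
\label{sec:definitions}

\subsection{Maxout layers}

Write $[k]=\{1,\ldots,k\}$, and let $n,m,k_1,\ldots,k_m$ be positive integers.

\begin{definition}[Maxout layers and linear regions]
A layer with $n$ inputs and $m$ maxout units of ranks $k_1,\ldots,k_m$ represents the maps
\[
f=(f_1,\ldots,f_m)\colon\RR^n\to\RR^m,\qquad f_i=\max_{a\in[k_i]}\ell_{i,a},
\]
where the features $\ell_{i,a}$ are arbitrary affine functions.
In a layer without biases they are required to be linear.
The linear regions of $f$ are the connected components of the set of points near which $f$ is affine.
Their number is $N(f)$, and $N(\N)$ is the maximum of $N(f)$ over all maps represented by the layer $\N$.
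\end{definition}

For $d\geq0$ we put
\[
E_d=E_d(k_1,\ldots,k_m)=\sum_{\substack{S\subseteq[m]\\|S|\leq d}}\ \prod_{i\in S}(k_i-1),
\]
where the empty set contributes $1$.
We use the convention $\binom pq=0$ for $p<q$, including $p=-1$.

Except in Theorem~\ref{thm:main}, we assume that \emph{all ranks are at least $2$ and the features of each unit are pairwise distinct}.
The proof of that theorem removes this assumption.

\subsection{Cells and activation patterns}

The \emph{cells} of unit $i$ are the sets
\[
C_{i,a}=\{x\in\RR^n\colon \ell_{i,a}(x)>\ell_{i,b}(x)\text{ for all }b\neq a\},\qquad a\in[k_i].
\]
They are open, convex, pairwise disjoint, and possibly empty.
Without biases they are cones, that is, they are closed under multiplication by positive scalars.

\begin{definition}[Patterns]
Let $S\subseteq[m]$ and $K\subseteq\RR^n$.
A pattern $c\in\prod_{i\in S}[k_i]$ occurs on $K$ if $K\cap\bigcap_{i\in S}C_{i,c_i}\neq\emptyset$.
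The set of these patterns is $X_S(K)$, and we write $X=X_{[m]}(\RR^n)$.
\end{definition}

\begin{lemma}[Regions are patterns]\label{lem:patterns}
The linear regions of $f$ are the sets $\bigcap_{i\in[m]}C_{i,a_i}$ with $a\in X$. Hence $N(f)=|X|$.
\end{lemma}

\begin{proof}
The function $f_i$ is affine on each of its cells.
Conversely, suppose that $f_i$ is affine near $x$ and that $\ell_{i,a}(x)=f_i(x)$.
Near $x$, the affine function $f_i-\ell_{i,a}$ is nonnegative, and it vanishes at $x$, so it is zero.
As the features are distinct, this holds for only one $a$, and $x\in C_{i,a}$.
Thus $f$ is locally affine exactly on the union of the listed sets, which are open, connected and disjoint.
\end{proof}

\section{Number of linear regions for shallow maxout networks}
\label{sec:main}

\subsection{Lower bounds}

The two constructions below are those of \cite[Propositions~3.4 and~3.5]{MRZ}, written with explicit features.

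\begin{proposition}[Lower bound with biases]\label{prop:lower}
There is a choice of affine features with $N(f)=E_n$.
\end{proposition}

\begin{proof}
Consider $m$ classes of parallel hyperplanes in $\RR^n$,
\[
H_{i,r}=\{x\colon\langle w_i,x\rangle=t_{i,r}\},\qquad t_{i,1}<\cdots<t_{i,k_i-1}.
\]
Call the family \emph{generic} if any $j\leq n$ hyperplanes from different classes meet in dimension $n-j$, and no $n+1$ have a common point.
This holds if $w_i=(1,i,\ldots,i^{n-1})$ and the vector $(t_{i,r})$ avoids finitely many hyperplanes.

A generic family has $E_n$ regions.
This is clear if $m=0$ or $n=0$.
Otherwise, insert the hyperplanes of class $m$ one at a time.
They are disjoint, and on each of them the other classes induce a generic family in dimension $n-1$.
By induction, each one splits $E_{n-1}(k_1,\ldots,k_{m-1})$ regions in two, and the total is
\[
E_n(k_1,\ldots,k_{m-1})+(k_m-1)E_{n-1}(k_1,\ldots,k_{m-1})=E_n(k_1,\ldots,k_m).
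\]

Now let $\ell_{i,a}(x)=\sum_{r<a}(\langle w_i,x\rangle-t_{i,r})$.
The increments $\ell_{i,a+1}(x)-\ell_{i,a}(x)=\langle w_i,x\rangle-t_{i,a}$ decrease strictly with $a$.
So the cells of unit $i$ are the $k_i$ open pieces into which class $i$ cuts $\RR^n$, and the regions of $f$ are those of the family.
\end{proof}

\begin{proposition}[Lower bound without biases]\label{prop:lower-central}
There is a choice of linear features with $N(f)\geq\binom{m-1}{n-1}+E_{n-1}$.
\end{proposition}

\begin{proof}
For $n=1$ the claimed number is $2$, and the features $\ell_{i,a}(x)=ax$ attain it.
For $n\geq2$, take a generic family $(w_i,t_{i,r})$ in $\RR^{n-1}$ as above, and let $\bar t_i$ be the mean of $t_{i,1},\ldots,t_{i,k_i-1}$.
By avoiding finitely many more hyperplanes in the choice of $(t_{i,r})$, we make the $m$ hyperplanes $\langle w_i,y\rangle=-\bar t_i$ generic as well.
Put
\[
\ell_{i,a}(y,z)=\sum_{r<a}\big(\langle w_i,y\rangle-t_{i,r}z\big),\qquad (y,z)\in\RR^{n-1}\times\RR,
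\]
and let $p_z$ be the number of regions that meet $\RR^{n-1}\times\{z\}$.
The previous proof gives $p_1=E_{n-1}$.

For $z\leq0$ the sequence $a\mapsto\ell_{i,a}(y,z)$ is convex.
It therefore has a unique maximum exactly when
$\ell_{i,k_i}-\ell_{i,1}=(k_i-1)(\langle w_i,y\rangle-\bar t_iz)$
is nonzero, and this maximum is its last or its first term according to the sign.
So $p_{-1}$ counts the regions of $m$ generic hyperplanes in $\RR^{n-1}$, and $p_0$ counts those of the rank-$2$ units $\max\{0,\langle w_i,y\rangle\}$.
By the previous proof and by Proposition~\ref{prop:upper-central} below,
\[
p_{-1}=\sum_{j=0}^{n-1}\binom mj,\qquad p_0\leq\binom{m-1}{n-2}+\sum_{j=0}^{n-2}\binom mj .
\]
Regions are convex, so a region that meets both $z=1$ and $z=-1$ also meets $z=0$.
Hence
\[
N(f)\geq p_1+p_{-1}-p_0\geq E_{n-1}+\binom m{n-1}-\binom{m-1}{n-2}=E_{n-1}+\binom{m-1}{n-1}.\qedhere
\]
\end{proof}

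\subsection{The sharp bounds}

\begin{theorem}[Mont\'ufar, Ren and Zhang]\label{thm:main}
Let $\N$ be a layer with $n$ inputs and $m$ maxout units of ranks $k_1,\ldots,k_m\geq1$. With biases,
\[
N(\N)=\sum_{j=0}^n\sum_{S\in\binom{[m]}j}\prod_{i\in S}(k_i-1).
\]
Without biases, if $m'$ of the units have rank at least $2$,
\[
N(\N)=\binom{m'-1}{n-1}+\sum_{j=0}^{n-1}\sum_{S\in\binom{[m]}j}\prod_{i\in S}(k_i-1).
\]
\end{theorem}

\begin{proof}
A unit of rank $1$ affects neither the regions nor the formulas, and if all units have rank $1$, both sides equal $1$.
Deleting a repeated feature leaves $f$ unchanged and does not increase either formula.
So the assumption of Section~\ref{sec:definitions} loses no generality.
The lower bounds are Propositions~\ref{prop:lower} and~\ref{prop:lower-central}, and the upper bounds are Propositions~\ref{prop:upper} and~\ref{prop:upper-central}.
\end{proof}

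The smallest case already shows how the upper bounds arise.

\begin{example}
For two units, form the bipartite graph whose nodes are the $k_1+k_2$ cells, with an edge for each pair of cells that meet.
The edges are the linear regions.
If $n=1$, the cells are intervals and the graph is a forest, so there are at most $k_1+k_2-1=E_1$ regions.
If $n=2$ and there are no biases, the cells correspond to arcs of a circle.
The graph then has at most one circuit, so there are at most $k_1+k_2=1+E_1$ regions.
\end{example}

We record the polytope form of the theorem. An upper vertex of a polytope in $\RR^{n+1}$ is the unique maximizer of some linear functional $\langle\,\cdot\,,(x,1)\rangle$ with $x\in\RR^n$.

\begin{corollary}[Vertices of Minkowski sums]
Let $P_1,\ldots,P_m$ range over the polytopes such that $P_i$ has at most $k_i\geq2$ vertices.
In $\RR^n$, the maximum number of vertices of $P_1+\cdots+P_m$ is $\binom{m-1}{n-1}+E_{n-1}$.
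In $\RR^{n+1}$, the maximum number of upper vertices is $E_n$.
\end{corollary}

\begin{proof}
Let $P_i$ be the convex hull of the coefficient vectors of the features of unit $i$.
A functional has a unique maximizer on the sum exactly when it has one on each summand, and a vertex of the sum decomposes uniquely into points of the summands.
So the vertices, respectively the upper vertices, correspond to the patterns in $X$.
\end{proof}

\section{Vanishing of cycles \`a la Helly}
\label{sec:Helly}

Fix a nonempty set of units $S\subseteq[m]$.
For a nonempty convex set $K\subseteq\RR^n$, let $\Delta(K)$ be the nerve of their cells on $K$.
Its faces are the sets $\sigma$ of pairs $(i,a)$, $i\in S$, with $K\cap\bigcap_{(i,a)\in\sigma}C_{i,a}\neq\emptyset$; the empty set is a face.
Let $\beta_j(K)$ be the dimension of the reduced homology $\tilde H_j(\Delta(K);\RR)$.
Note that $\beta_{-1}(K)\leq1$, since there is only one face of dimension $-1$.

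We use the Mayer--Vietoris sequence \cite[\S25]{Munkres} in the following form.
For finite simplicial complexes $\Gamma,\Gamma'$ containing the empty face, and for $j\geq0$, there is an exact sequence
\[
\tilde H_j(\Gamma)\oplus\tilde H_j(\Gamma')\longrightarrow\tilde H_j(\Gamma\cup\Gamma')\longrightarrow\tilde H_{j-1}(\Gamma\cap\Gamma').
\]
Say that an affine function $h$ \emph{cuts} $K$ if it takes both a positive and a negative value on $K$.
In that case let $K^+$, $K^-$, $K^0$ be the parts of $K$ where $h\geq0$, $h\leq0$, $h=0$.
Clearly $\Delta(K^+)\cup\Delta(K^-)=\Delta(K)$.
Moreover $\Delta(K^+)\cap\Delta(K^-)=\Delta(K^0)$, because a convex set that meets both closed halfspaces meets the hyperplane.
Therefore
\begin{equation}\label{eq:cut}
\beta_j(K)\leq\beta_j(K^+)+\beta_j(K^-)+\beta_{j-1}(K^0).
\end{equation}

\begin{lemma}[Homology of the nerve]\label{lem:nerve}\
\begin{enumerate}[label=(\alph*),leftmargin=*]
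\item If $j\geq\dim K$, then $\beta_j(K)=0$.
\item If there are no biases and $L$ is a linear subspace of dimension $d$, then $\beta_{d-1}(L)\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on the number of differences $\ell_{i,a}-\ell_{i,b}$ that cut $K$.

Suppose there are none.
Choose a point of $K$ in each cell that meets $K$.
A difference defining such a cell is positive at one of the chosen points, hence nonnegative on $K$, hence positive at the average of the chosen points.
So all these cells share a point of $K$.
Thus $\Delta(K)$ is a simplex, possibly $\{\emptyset\}$, and $\beta_j(K)=0$ for all $j\geq0$.

Otherwise, let $h$ be a difference that cuts $K$.
Each of $K^+,K^-,K^0$ is cut by fewer differences than $K$.
Since $\dim K^\pm\leq j$ and $\dim K^0\leq j-1$, the right side of \eqref{eq:cut} vanishes.

(b) We use induction on $d$; the case $d=0$ was noted above.
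For $d\geq1$, let $h$ be a linear function that cuts $L$.
An open cone meets $L^+$ if and only if it meets $\{x\in L\colon h(x)=1\}$.
So $L^+$ has the same nerve as this affine space of dimension $d-1$, and $\beta_{d-1}(L^+)=0$ by (a).
Likewise $\beta_{d-1}(L^-)=0$.
Now \eqref{eq:cut} gives $\beta_{d-1}(L)\leq\beta_{d-2}(L^0)\leq1$.
\end{proof}

Only the top homology will be needed, and it has a concrete description.

\begin{definition}[Cycles]
A function $\nu\colon\prod_{i\in S}[k_i]\to\RR$ is a cycle if, for every $i\in S$, summing $\nu$ over the $i$th coordinate gives the zero function.
\end{definition}

\begin{proposition}[Cycles on patterns]\label{prop:cycles}\
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $|S|>\dim K$, the only cycle supported on $X_S(K)$ is zero.
\item If there are no biases and $|S|=n$, the cycles supported on $X_S(\RR^n)$ form a space of dimension at most~$1$.
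\end{enumerate}
\end{proposition}

\begin{proof}
The cells of a unit are disjoint, so a face of $\Delta(K)$ has at most one vertex from each unit.
Thus there are no faces of dimension $|S|$, and the faces of dimension $|S|-1$ are the patterns in $X_S(K)$.
Orient the faces by the order of the units, and read a function $\nu$ supported on $X_S(K)$ as a chain.
The coefficient in $\partial\nu$ of a pattern $c$ on $S\setminus\{i\}$ is $\pm\sum_{b\in[k_i]}\nu(c,b)$.
So the cycles supported on $X_S(K)$ form the space $\tilde H_{|S|-1}(\Delta(K);\RR)$, and Lemma~\ref{lem:nerve} applies.
\end{proof}

\section{Region counting by marginals}
\label{sec:marginals}

\begin{definition}[Marginals]
For $\mu\in\RR^X$ and $S\subseteq[m]$, the marginal $\mu_S\colon\prod_{i\in S}[k_i]\to\RR$ is given by
\[
\mu_S(c)=\sum_{a\in X\colon a|_S=c}\mu(a).
\]
Let $Z_d$ be the space of all $\mu\in\RR^X$ such that $\mu_S=0$ whenever $|S|\leq d$.
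\end{definition}

Here $\mu_\emptyset$ is the total weight, and $\mu_{[m]}$ is $\mu$ extended by zero.
Summing $\mu_S$ over the $i$th coordinate gives $\mu_{S\setminus\{i\}}$.
Hence $\mu_S$ is a cycle as soon as the marginals on all proper subsets of $S$ vanish.

\begin{lemma}[Counting the equations]\label{lem:count}
For every $d\geq0$ we have $|X|\leq E_d+\dim Z_d$.
\end{lemma}

\begin{proof}
Impose the equations $\mu_S(c)=0$ for $|S|\leq d$ and $c\in\prod_{i\in S}[k_i-1]$.
There are $E_d$ of them, so their solutions form a space of dimension at least $|X|-E_d$.
Every solution lies in $Z_d$.
This follows by induction on the number of coordinates $i$ with $c_i=k_i$, from the identity
\[
\mu_S(c',k_i)=\mu_{S\setminus\{i\}}(c')-\sum_{b<k_i}\mu_S(c',b),
\]
where $c'$ is a pattern on $S\setminus\{i\}$.
\end{proof}

\begin{lemma}[Marginals determine the weights]\label{lem:determine}
Let $K$ be a convex set of dimension $d\geq0$.
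If $\mu\in Z_d$ is supported on $X_{[m]}(K)$, then $\mu=0$.
\end{lemma}

\begin{proof}
Otherwise there is an inclusion-minimal set $S$ with $\mu_S\neq0$.
Then $|S|>d$, and $\mu_S$ is a nonzero cycle supported on $X_S(K)$.
This contradicts Proposition~\ref{prop:cycles}(a).
\end{proof}

\subsection{Layers with biases}

\begin{proposition}[Upper bound with biases]\label{prop:upper}
For all affine features, $N(f)\leq E_n$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:determine} with $K=\RR^n$ gives $Z_n=0$. Apply Lemmas~\ref{lem:patterns} and~\ref{lem:count}.
\end{proof}

\subsection{Layers without biases}

Without biases, the part of the arrangement inside one cell of the first unit is an affine arrangement in dimension $n-1$. This lets us apply Lemma~\ref{lem:determine} one dimension lower.

\begin{proposition}[Upper bound without biases]\label{prop:upper-central}
For all linear features, $N(f)\leq\binom{m-1}{n-1}+E_{n-1}$.
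\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:patterns} and~\ref{lem:count}, it suffices to show that $\dim Z_{n-1}\leq\binom{m-1}{n-1}$.
Consider the linear map on $Z_{n-1}$ given by
\[
\mu\longmapsto\big(\mu_S\colon\ 1\in S\subseteq[m],\ |S|=n\big).
\]
It has $\binom{m-1}{n-1}$ components.
Each is a cycle supported on $X_S(\RR^n)$, so it ranges over a space of dimension at most $1$ by Proposition~\ref{prop:cycles}(b).
It remains to show that the map is injective.

Let $\mu$ be in the kernel, so that $\mu_{T\cup\{1\}}=0$ whenever $|T|\leq n-1$.
Fix $b\in[k_1]$, and let $\mu'$ agree with $\mu$ on the patterns with $a_1=b$ and be zero elsewhere.
Every value of $\mu'_{T\cup\{1\}}$ is either zero or a value of $\mu_{T\cup\{1\}}$.
So $\mu'_{T\cup\{1\}}=0$, and therefore $\mu'_T=0$, for all $|T|\leq n-1$.
That is, $\mu'\in Z_{n-1}$.

Choose $b'\in[k_1]\setminus\{b\}$.
A region with $a_1=b$ is a cone on which the nonzero linear function $\ell_{1,b}-\ell_{1,b'}$ is positive, so it meets the affine hyperplane
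\[
K=\{x\in\RR^n\colon\ell_{1,b}(x)-\ell_{1,b'}(x)=1\}.
\]
Thus $\mu'$ is supported on $X_{[m]}(K)$, and $\mu'=0$ by Lemma~\ref{lem:determine}.
Since $b$ was arbitrary, $\mu=0$.
\end{proof}

\section{Discussion and outlook}
\label{sec:discussion}

In this proof, every term of the two formulas counts linear measurements.
The product $\prod_{i\in S}(k_i-1)$ counts the entries of the marginal on $S$ that are needed once the smaller marginals are known.
The term $\binom{m-1}{n-1}$ counts one cycle for each set of $n$ units containing the first.
We close with two remarks.

\begin{itemize}[leftmargin=*]
\item
Sections~\ref{sec:Helly} and~\ref{sec:marginals} use only that the cells of each unit are disjoint and are defined by finitely many strict affine inequalities.
In the case without biases they also use that the inequalities are homogeneous and that each cell lies in an open halfspace.
The same upper bounds therefore hold for the number of full-dimensional cells in a common refinement of $m$ polyhedral subdivisions of $\RR^n$, respectively $m$ complete fans, with $k_1,\ldots,k_m\geq2$ maximal cells.
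These need not be regular.
\item
We have counted only full-dimensional regions, that is, vertices of Minkowski sums.
The theorem of Adiprasito and Sanyal covers faces of every dimension, and we do not recover it.
It would be interesting to know whether weights on lower-dimensional cells lead to explicit sharp bounds for those faces.
\end{itemize}

\end{document}
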